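# Grigor'yan's volume test without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brownian motion on a complete manifold does not explode if $\int^\infty r\,dr/\log V(r)=\infty$, where $V(r)$ is the volume of a ball. This test is known for symmetric Dirichlet forms. We prove it for every lower bounded semi-Dirichlet form, local or non-local. Nothing is assumed about the drift beyond the axioms of such a form, and the reference measure need not be invariant or excessive. For non-sectorial generalized Dirichlet forms we prove one integral test that combines the volume, the local sector constant and a one-sided bound on the radial drift. Examples show that the dependence on each of the three is sharp.

## 1. Introduction

Let $(X,m)$ be a $\sigma$-finite measure space and let $(\cdot,\cdot)$ be the inner product of real $L^2(m)$. A bounded operator $P$ on $L^2$ is *sub-Markovian* if $0\le u\le1$ implies $0\le Pu\le1$. A sub-Markovian semigroup $T$ extends to $L^\infty$ by monotone limits. It is *conservative* if $T_t1=1$ for all $t>0$.

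### 1.1 Previous results

**Symmetric forms.** Grigor'yan [Gr] proved the sharp test
$$\int^\infty\frac{r\,dr}{\log(e+V(r))}=\infty\tag{G}$$
for manifolds, and Sturm [Stu] extended it to strongly local forms. For jump processes, [GHM, MUW] reached $\log V(r)=O(r\log r)$. Folz [Fo] and Huang–Keller–Schmidt [HKS] proved (G) for graphs. Gu–Hao–Huang–Sun [GHHS] replaced the volume by the capacity of balls. The recent preprint [ADF] extends this capacity test to symmetric regular Dirichlet forms without killing. We claim no novelty in that case.

**Non-symmetric forms.** Criteria are due to Oshima [O1], Stannat [S1], Takeda–Trutnau [TT], Oshima–Uemura [OU] (semi-Dirichlet forms) and Gim–Trutnau [GT] (generalized Dirichlet forms). To my knowledge, the existing volume criteria for these classes need separate growth conditions on the drift or the antisymmetric part, even under the sector condition, and do not reach (G). For example, the explicit criteria of [GT] require a two-sided pointwise bound involving the drift and an $L^2$ bound on the drift. In the intrinsic metric they reach $\log V(r)=O(r^2)$.

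### 1.2 Sectorial forms

Let $\mathcal E$ be a bilinear form on a dense subspace $\mathcal F\subset L^2$, and write $\mathcal E_\omega=\mathcal E+\omega(\cdot,\cdot)$. We call it a *Markov form* if for some $\omega,K\ge1$:

- $\|u\|^2:=\mathcal E_\omega(u,u)\ge(u,u)$, and $\mathcal F$ is complete in this norm;
- $|\mathcal E(u,v)|\le K\|u\|\|v\|$ (the sector condition);
- the semigroup $T$ whose generator $L$ is given by $\mathcal E(u,v)=-(Lu,v)$ is sub-Markovian.

These are exactly the lower bounded semi-Dirichlet forms of [O2]. If the dual semigroup is also sub-Markovian, $\mathcal E$ is a Dirichlet form in the sense of [MR].

The space $\mathcal F_b=\mathcal F\cap L^\infty$ is an algebra (Lemma 6). For $u,v\in\mathcal F_b$ put
$$\Gamma(u)[v]=\mathcal E(u,uv)-\tfrac12\mathcal E(u^2,v).$$
We write $\Gamma(u)\le\gamma$ if $\Gamma(u)[v]\le\int\gamma v\,dm$ for all $0\le v\in\mathcal F_b$. This is the weak form of the carré du champ $\frac12L(u^2)-uLu$, in which the drift cancels.

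**Definition.** Let $\rho:X\to[0,\infty)$ be measurable, $B_r=\{\rho\le r\}$ and $V(r)=m(B_r)$. We call $\rho$ *adapted* if $V(r)<\infty$ for all $r$ and there are a constant $M$ and a kernel $J$ such that
$$\int 1\wedge|\rho(y)-\rho(x)|^2\,J(x,dy)\le M$$
and, for each $\psi\in C_c^\infty([0,\infty))$, we have $\psi(\rho)\in\mathcal F$ and
$$\Gamma(\psi(\rho))\le M\psi'(\rho)^2+\int\big(\psi(\rho(y))-\psi(\rho(\cdot))\big)^2J(\cdot,dy).\tag{1}$$

This is the usual hypothesis of the symmetric theory: there is no killing, and $\rho$ is the distance from a point in an intrinsic or adapted metric.

**Theorem 1.** *A Markov form with an adapted function satisfying* (G) *is conservative.*

Let $\operatorname{Cap}(B)=\inf\{\mathcal E(\eta,\eta):\eta\in\mathcal F,\ 1_B\le\eta\le1\}$. This depends only on the symmetric part of $\mathcal E$.

**Theorem 2.** *A Dirichlet form, not necessarily symmetric, with an adapted function is conservative if*
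$$\int^\infty\frac{r\,dr}{\log(e+\operatorname{Cap}(B_r))}=\infty.$$

### 1.3 Non-sectorial forms

Let $T$ be a sub-Markovian $C_0$-semigroup on $L^2$ with resolvent $G$. Hats denote duals. Functions on subsets of $X$ are extended by zero. We consider two settings.

**Setting A.** There are sets $X_k\uparrow X$, spaces $\mathcal F_1\subset\mathcal F_2\subset\cdots$ and a bilinear form $\mathcal E$ on $\mathcal F=\bigcup\mathcal F_k$ with the following properties.

- The restriction of $\mathcal E$ to $\mathcal F_k$ is a Markov form on $L^2(X_k)$, with $\omega$ independent of $k$.
- An operator $\Lambda_k$, possibly zero, generates a sub-Markovian $C_0$-semigroup of contractions on $L^2(X_k)$ that restricts to a $C_0$-semigroup on $\mathcal F_k$.
- The resolvents $G^k$ of the generalized forms $\mathcal E-\Lambda_k$ of [S2, Ch. I] satisfy $0\le G^k_\omega(h1_{X_k})\uparrow G_\omega h$ for $0\le h\in L^2$.

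Constant sequences give all Markov forms, as well as Stannat's generalized Dirichlet forms. Taking $\Lambda_k=0$ gives the minimal semigroups of locally sectorial operators.

**Setting B** (the diffusions of [GT], hypotheses (H1) and (H2) there). Here $(\mathcal E,\mathcal F)$ is a symmetric, strongly local, regular Dirichlet form with a carré du champ, and $\omega=1$.

- A linear map $\Lambda:\mathcal F_b\to L^1_{loc}$ is local, obeys the product and chain rules, and has $\int\Lambda v\,dm=0$ for compactly supported $v$. The model is a divergence-free vector field. Put $\Lambda_k=\Lambda$.
- There are relatively compact open sets $X_k\uparrow X$ and sub-Markovian $C_0$-semigroups of contractions on $L^1(X_k)$ or $L^2(X_k)$, with generators $\hat L^k$, that increase to $\hat T$.
- Each bounded $v\in D(\hat L^k)$ lies in $\mathcal F$ and satisfies $-\int u\hat L^kv\,dm=\mathcal E(u,v)+\int u\Lambda v\,dm$. We need this only for $u\in\mathcal F_b$ with compact support in $X_k$, and for $u=\psi(v)$ with $\psi$ smooth and $\psi(0)=0$.

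In Setting B we always take $\rho\in\mathcal F_{loc}$ continuous, with compact balls $B_r$.

**Theorem 3.** *In Setting A or B, let $\rho$ be adapted. Let $K(r)\ge1$ and $b(r)\ge0$ be nondecreasing functions such that:*

1. *$|\mathcal E(u,v)|\le K(r)\|u\|\|v\|$ whenever one of $u,v\in\mathcal F$ vanishes outside $B_r$;*
2. *for each nonincreasing $\zeta\in C_c^\infty([0,\infty))$ that is constant near $0$, and all large $k$, we have $\zeta(\rho)\in D(\Lambda_k)$ and $-\Lambda_k\zeta(\rho)\le b(\rho)|\zeta'(\rho)|$.*

*Then $T$ is conservative if*
$$\int^\infty\frac{dr}{b(r)+K(r)^2\,r^{-1}\log(r+V(r))}=\infty.\tag{2}$$

For a vector field $\Lambda$, the second hypothesis says $\Lambda\rho\le b(\rho)$. The inward and tangential components are unrestricted. Condition (2) combines (G) with Osgood's condition $\int^\infty dr/b=\infty$.

Gim and Trutnau observed that an inward drift can compensate for a large variance. This too requires only a one-sided bound. In the next theorem $\rho$ need not be adapted.

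**Theorem 4.** *In Setting B, suppose that $\Gamma(\rho)+\Lambda\rho\le b(\rho)$ on $\{\rho>r_0\}$, where $b>0$ is nondecreasing and $\int^\infty dr/b(r)=\infty$. Suppose also that*
$$\int_{\{r_0<\rho\le r\}}\Gamma(\rho)\,dm\le e^{\kappa r}$$
*for some $\kappa\in(0,4)$ and all large $r$. Then $T$ is conservative.*

The three explicit criteria of [GT, §2] are cases of this with $b(r)=Cr$ and $\kappa=2$. One takes their $\phi(\rho)$ as our $\rho$, using $C\log\log(\rho+1)$ near infinity for their second criterion.

### 1.4 Method

If mass is lost, the resolvent density $g$ carries a fixed positive flux through every large annulus. We bound this flux by an entropy production, of order $\log V$, and by the mass of $g$ in the annulus. Since $g$ is integrable, this contradicts (G).

Comparing displacement with entropy goes back to Nash [Na]. The resolvent current is used on graphs, by a different method, in [GHHS]. The main new step is Proposition 9, which derives the flux bound from the sector condition alone. It tests the form on oscillating functions $fe^{i\vartheta}$, a device used for differential operators by Maz'ya and Verbitsky [MV].

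## 2. A calculus of kernels

In §§2–3, $(\mathcal E,\mathcal F)$ is a Markov form. We work with everywhere defined versions of functions. Add a point $\partial$ to $X$, at which all $L^2$ functions are set equal to $0$, and write $X_\partial=X\cup\{\partial\}$.

We use two standard facts, namely [MR, Theorems I.2.13 and I.4.4] applied to $\mathcal E_\omega$. For $u,v\in\mathcal F$ and $c\ge0$,
$$\mathcal E(u,v)=\lim_{\beta\to\infty}\beta(u-\beta G_\beta u,v),\tag{3}$$
$$u\wedge c\in\mathcal F,\qquad \mathcal E_\omega(u\wedge c,u-u\wedge c)\ge0.\tag{4}$$
Also, a sequence that is bounded in $\mathcal F$ and converges in $L^2$ converges weakly in $\mathcal F$.

**Lemma 5.** *Let $u_i,v_i\in L^2$, $1\le i\le n$, satisfy*
$$\sum_i v_i(x)(u_i(x)-u_i(y))\ge0\qquad(x\in X,\ y\in X_\partial).$$
*Then $\sum(u_i-Pu_i,v_i)\ge0$ for every sub-Markovian $P$. If all $u_i,v_i$ lie in $\mathcal F$, then $\sum\mathcal E(u_i,v_i)\ge0$.*

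*Proof.* Let $\mathbf u=(u_i)$, and let $C\subset\mathbb R^n$ be the closed convex hull of $\mathbf u(X_\partial)$. Since $0\in C$, it is a countable intersection of sets $\{z:a\cdot z\le c\}$ with $c\ge0$. If $a\cdot\mathbf u\le c$, then $P(a\cdot\mathbf u)\le P((a\cdot\mathbf u)^+)\le c$. Hence $P\mathbf u(x)\in C$ almost everywhere.

The hypothesis gives $\sum v_i(x)(u_i(x)-z_i)\ge0$ for all $z\in C$. Take $z=P\mathbf u(x)$ and integrate. The last assertion follows from (3). ∎

**Lemma 6.** *Let $u\in\mathcal F_b$ take values in a compact interval $U\ni0$. Let $\psi\in C^2(U)$ with $\psi(0)=0$. Then $\psi(u)\in\mathcal F$ and*
$$\|\psi(u)\|\le C\Big(|\psi'(0)|+\int_U|\psi''|\Big)\|u\|,$$
*where $C$ depends only on the form. In particular, $\mathcal F_b$ is an algebra.*

*Proof.* By (4) and the sector condition, $\|u\wedge c\|\le(K+\omega)\|u\|$ for all $u\in\mathcal F$ and $c\ge0$. So $\|(\pm u-c)^+\|\le C\|u\|$. Taylor's formula gives
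$$\psi(u)=\psi'(0)u+\int_{U\cap(0,\infty)}\psi''(c)(u-c)^+dc+\int_{U\cap(-\infty,0)}\psi''(c)(c-u)^+dc.$$
The Riemann sums converge in $L^2$ and are bounded in $\mathcal F$, which gives the estimate. For products, take $\psi(t)=t^2$ and polarize. ∎

Let $\mathcal K$ be the space of functions on $X\times X_\partial$ of the form
$$k(x,y)=\sum_{i=1}^n v_i(x)(u_i(x)-u_i(y)),\qquad u_i,v_i\in\mathcal F_b.$$
It contains every finite sum $\sum v_i(x)u_i(y)$ that vanishes on the diagonal, where $v_i\in\mathcal F_b$ and $u_i\in\mathcal F_b+\mathbb R$. By Lemma 5,
$$I(k):=\sum_i\mathcal E(u_i,v_i)$$
is a well-defined **positive** linear functional on $\mathcal K$. Pointwise inequalities between kernels therefore give inequalities for the form, whether or not it is local. Note that
$$\Gamma(u)[v]=\tfrac12I\big(v(x)(u(x)-u(y))^2\big).$$

## 3. The flux inequality

Fix $\chi\in\mathcal F$ with $0\le\chi\le1$, and write $\Delta=\chi(x)-\chi(y)$. In this section $K\ge1$ is any constant such that
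$$|\mathcal E(u,v)|\le K\|u\|\|v\|\quad\text{whenever $u$ or $v$ vanishes on }\{\chi=0\}.\tag{5}$$
We use the elementary bounds $1-\cos t\le t^2/2$ and $|t-\sin t|\le t^2/2$.

**Lemma 7.** *Let $f,\vartheta\in\mathcal F_b$, with $\vartheta=0$ on $\{\chi=0\}$. Put $\alpha=\vartheta(x)-\vartheta(y)$ and $D=\sin\alpha-K(1-\cos\alpha)$. Then*
$$I\big(f(x)f(y)D\big)\le K\|f\|^2.$$

*Proof.* Let $f_c=f\cos\vartheta$ and $f_s=f\sin\vartheta$. The addition formulas give
$$I\big(f(x)f(y)\sin\alpha\big)=\mathcal E(f_s,f_c)-\mathcal E(f_c,f_s),$$
$$I\big(f(x)f(y)(1-\cos\alpha)\big)=\|f_c\|^2+\|f_s\|^2-\|f\|^2.$$
Since $f_s=0$ on $\{\chi=0\}$, (5) bounds the first expression by $K(\|f_c\|^2+\|f_s\|^2)$. ∎

The first consequence is that the form norm of a cutoff is controlled by volume alone.

**Lemma 8.** *If $\Gamma(\chi)\le C_0$ for a constant $C_0$, then*
$$\|\chi\|^2\le(2\omega+12K^2C_0)\,m(\chi>0).$$

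*Proof.* For $\delta>0$ put $w=\chi+\delta$, $v=\chi/w$ and $z=-\Delta/w(x)$, so that $1+z=w(y)/w(x)$. In Lemma 7 take $f=\chi$ and $\vartheta=2K\log(w/\delta)$. Then $\alpha=-2K\log(1+z)$. Since $\alpha\le D+K\alpha^2$,
$$-z\le\frac{\alpha}{2K}\le\frac D{2K}+\frac{\alpha^2}2.$$
The inequality $(1+z)\log^2(1+z)\le z^2$ gives
$$\chi(x)\chi(y)\alpha^2\le4K^2\chi(x)w(x)z^2=4K^2v(x)\Delta^2.$$
Therefore
$$\chi(x)v(x)\Delta=v(x)\Delta^2-\chi(x)\chi(y)z\le\frac{\chi(x)\chi(y)D}{2K}+3K^2v(x)\Delta^2.$$
Applying $I$ yields
$$\mathcal E(\chi,\chi v)\le\tfrac12\|\chi\|^2+6K^2C_0\,m(\chi>0).$$
By Lemma 6, $\chi v=\chi^2/(\chi+\delta)$ is bounded in $\mathcal F$ uniformly in $\delta$. So it tends weakly to $\chi$ as $\delta\to0$. Pass to the limit, add $\omega(\chi,\chi)$ and rearrange. ∎

To separate small jumps from large ones, we say that $\chi$ has *data* $(\gamma,q)$, where $\gamma,q\ge0$ are functions, if
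$$\Gamma(\psi(\chi))\le\gamma\sup_{[0,1]}|\psi'|^2+q\sup_{[0,1]}|\psi|^2$$
for all smooth $\psi$ with $\psi(0)=0$.

**Proposition 9.** *Let $0\le u\in\mathcal F_b$ and $\delta>0$. Define $f\ge0$, $\varphi$ and $H$ by*
$$u=f^2+\delta f,\qquad\varphi=\log(1+f/\delta),\qquad H=\mathcal E_\omega(\varphi,u).\tag{6}$$
*Then $\|f\|^2\le H$, and for all $s>0$,*
$$\mathcal E(\chi,f^2)\le\frac{6KH}s+3Ks\,\Gamma(\chi)[u].\tag{7}$$
*If $\chi$ has data $(\gamma,q)$ and $s\ge K$, then*
$$\mathcal E(\chi,f^2)\le\frac{6KH}s+6Ks\int\gamma u\,dm+32\int qu\,dm.\tag{8}$$

*Proof.* By Lemma 6, $f,\varphi\in\mathcal F_b$.

*Step 1: entropy.* Put
$$z=\frac{f(y)-f(x)}{f(x)+\delta}>-1,\qquad R(z)=z-\log(1+z)\ge0.$$
Then $u(x)z=f(x)(f(y)-f(x))$ and $\varphi(x)-\varphi(y)=-\log(1+z)$. Hence
$$u(x)(\varphi(x)-\varphi(y))=f(x)(f(x)-f(y))+u(x)R(z).\tag{9}$$
Taking $y=\partial$ gives $u\varphi\ge f^2$. Applying $I$ to (9), we get
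$$H\ge\|f\|^2+I\big(u(x)R(z)\big)\ge\|f\|^2.\tag{10}$$

*Step 2: oscillation.* In Lemma 7 take $\vartheta=s\chi$, so $\alpha=s\Delta$. We have $|D|\le3K$ and, by Cauchy–Schwarz,
$$D^2\le2(1+K^2)(1-\cos\alpha)\le4K^2(1-\cos\alpha).$$
For $|a|\le\frac12$,
$$\sup_{z>-1}\big(az-R(z)\big)=-a-\log(1-a)\le a^2.$$
With $a=-D/(6K)$ this gives $-zD\le6KR(z)+K(1-\cos\alpha)$. Since $f^2\le u$,
$$\begin{aligned}f(x)^2\sin\alpha&=f(x)f(y)D-u(x)zD+Kf(x)^2(1-\cos\alpha)\\&\le f(x)f(y)D+6Ku(x)R(z)+2Ku(x)(1-\cos\alpha).\end{aligned}$$
For $\sigma>0$ define
$$S(\sigma)=\sigma^{-1}I\big(f(x)^2\sin\sigma\Delta\big),\qquad Q(\sigma)=I\big(u(x)(1-\cos\sigma\Delta)\big).$$
Lemma 7 and (10) now give
$$S(s)\le\frac{6KH+2KQ(s)}s.\tag{11}$$

*Step 3: removing the sine.* Since $\mathcal E(\chi,f^2)=I(f(x)^2\Delta)$, we have
$$|\mathcal E(\chi,f^2)-S(\sigma)|\le\sigma\Gamma(\chi)[u],\qquad Q(\sigma)\le\sigma^2\Gamma(\chi)[u].$$
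Together with (11), this proves (7). It also shows that $S(\sigma)\to\mathcal E(\chi,f^2)$ as $\sigma\to0$.

For (8), the data give
$$Q(\sigma)=\Gamma(\cos\sigma\chi-1)[u]+\Gamma(\sin\sigma\chi)[u]\le2\sigma^2\int\gamma u\,dm+2(\sigma\wedge2)^2\int qu\,dm.$$
The identity $\sin t-\frac12\sin2t=\sin t\,(1-\cos t)$ gives $S(\sigma)-S(2\sigma)\le Q(\sigma)/\sigma$. Sum this over $\sigma=2^{-j}s$, $j\ge1$. The sum of $\min(\sigma,4/\sigma)$ over these values is at most $8$, so
$$\mathcal E(\chi,f^2)\le S(s)+2s\int\gamma u\,dm+16\int qu\,dm.$$
For $s\ge K$, (11) gives
$$S(s)\le \frac{6KH}{s}+4Ks\int\gamma u\,dm+16\int qu\,dm.$$
This proves (8). ∎

## 4. Proof of Theorems 1 and 3

We prove both at once. For Theorem 1, use Setting A with $X_k=X$, $\Lambda_k=0$, $b=0$ and $K$ constant.

Fix a bounded probability density $p$ and put $c_p=\|p\|_\infty^{1/2}$. Let
$$g=\hat G_\omega p,\qquad g_k=\hat G^k_\omega(p1_{X_k}),$$
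where $\hat G^k_1=(1-\hat L^k)^{-1}$ in Setting B. Then $0\le g_k\uparrow g$, and
$$\theta:=1-\omega\int g\,dm=\int p\,(1-\omega G_\omega1)\,dm\ge0.$$
In particular $\int g\,dm\le1$. It suffices to show that $\theta=0$ for every $p$.

**Step 1: cutoffs.** Fix a smooth nonincreasing $\zeta$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $n\ge1$ put
$$\chi_n=\zeta(2^{-n}\rho),\qquad A_n=\{2^n-1\le\rho\le2^{n+1}+1\}.$$
Let $K_n,V_n,b_n$ be the values of $K,V,b$ at $2^{n+1}$. Then (5) holds for $\chi_n$ with constant $K_n$. Below, $C$ denotes constants independent of $n$, $k$ and the parameters $N,\lambda$ introduced later.

Split the integral in (1) at $|\rho(y)-\rho(x)|=1$. This shows that $\chi_n$ has data
$$\gamma_n=C4^{-n}1_{A_n},\qquad q_n(x)=4J\big(x,\{y:|\rho(y)-\rho(x)|>1,\ \chi_n(y)\ne\chi_n(x)\}\big).$$
We have $q_n\le4M$ and $q_n\to0$ pointwise. The sets $A_n$ have bounded overlap. Hence
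$$\int q_ng\,dm\to0,\qquad\sum_n\int_{A_n}g\,dm<\infty.\tag{12}$$
Put $\ell_n=\log\big(K_n^2(e+V_n)\big)\ge1$. By Lemma 8,
$$K_n\|\chi_n\|\le Ce^{\ell_n}.\tag{13}$$

**Step 2: the resolvent equation.** Let $N\ge\|p\|_\infty$ and $u=g_k\wedge N$. Define $f,\varphi,H$ by (6). We claim that
$$H\le(\varphi,p),\tag{14}$$
and that, for fixed $n$ and large $k$,
$$(\chi_n,p-\omega g_k)=\mathcal E(\chi_n,g_k)-\int g_k\Lambda_k\chi_n\,dm.\tag{15}$$

*Setting A.* Let $U_t=e^{t\Lambda_k}$. We recall the construction of the coresolvent ([S2, Ch. I]; see also [GT, §2]). The function $g_k$ lies in $\mathcal F_k$ and in the domain of the generator $\hat\Lambda_k$ of $\hat U_t$ on the dual space $\mathcal F_k'$. It satisfies $\mathcal E_\omega(v,g_k)-\langle\hat\Lambda_kg_k,v\rangle=(v,p)$ for $v\in\mathcal F_k$. Equivalently,
$$\mathcal E_\omega(v,g_k)+\lim_{t\downarrow0}t^{-1}(v-U_tv,g_k)=(v,p).\tag{16}$$
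Taking $v=\chi_n$ gives (15).

Wherever $g_k>u$, the function $\varphi$ takes its maximum value. So
$$(g_k-u)(x)(\varphi(x)-\varphi(y))\ge0.$$
Lemma 5 then gives $H\le\mathcal E_\omega(\varphi,g_k)$. Combined with (9), it also gives
$$(\varphi-U_t\varphi,g_k)\ge(f-U_tf,f)\ge0,$$
because $U_t$ is a contraction. Taking $v=\varphi$ in (16) proves (14).

*Setting B.* Here $g_k\le\|p\|_\infty$, so $u=g_k$. Let $\psi$ be smooth with $\psi(0)=0$, and let $\Psi$ be its primitive with $\Psi(0)=0$. Then $\int\psi(g_k)\Lambda g_k\,dm=\int\Lambda\Psi(g_k)\,dm=0$. Thus
$$\mathcal E_1(\psi(g_k),g_k)=(\psi(g_k),p),\tag{17}$$
which gives (14). The product rule gives $\int\chi\Lambda g_k\,dm=-\int g_k\Lambda\chi\,dm$. So (15) holds, with $\chi_n$ replaced by any $\chi\in\mathcal F_b$ of compact support in $X_k$.

**Step 3: the flux bound.** For $\delta\le1$ we have $\varphi\le\log(1/\delta)+\sqrt g$. So (14) and Cauchy–Schwarz give
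$$H\le\log(1/\delta)+c_p.\tag{18}$$
Let $\lambda\ge\max(2,c_p)$, and choose
$$\delta=e^{-\lambda\ell_n},\qquad s=\lambda^2K_n\ell_n.$$
Then $H\le2\lambda\ell_n$, so $6K_nH/s\le12/\lambda$. By (13) and $\|f\|^2\le H$,
$$\delta|\mathcal E(\chi_n,f)|\le Ce^{-(\lambda-1)\ell_n}\sqrt{2\lambda\ell_n}\le C/\lambda.$$
Since $u=f^2+\delta f\le g$, (8) gives
$$\mathcal E(\chi_n,g_k\wedge N)\le\frac C\lambda+C\lambda^24^{-n}K_n^2\ell_n\int_{A_n}g\,dm+32\int q_ng\,dm.$$

As $N\to\infty$, $g_k\wedge N$ tends to $g_k$ weakly in the form domain. Insert the resulting bound in (15), use $-\Lambda_k\chi_n\le C2^{-n}b_n1_{A_n}$, and let $k\to\infty$. With
$$a_n=2^{-n}b_n+4^{-n}K_n^2\ell_n,$$
we obtain
$$(\chi_n,p-\omega g)\le\frac C\lambda+C\lambda^2a_n\int_{A_n}g\,dm+32\int q_ng\,dm.\tag{19}$$

**Step 4: conclusion.** The left side of (19) tends to $\theta$. If $\sum1/a_n=\infty$, then (12) forces
$$\liminf_n a_n\int_{A_n}g\,dm=0.$$
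Hence $\theta\le C/\lambda$ for all large $\lambda$, and so $\theta=0$.

It remains to check that the series diverges. In Theorem 1 we have $a_n\le C4^{-n}\log(e+V_n)$, so divergence follows from (G) and the monotonicity of $V$.

In Theorem 3, (2) and monotonicity give $\sum1/a_n'=\infty$, where
$$a_n'=2^{-n}b_n+4^{-n}K_n^2\log(2^{n+1}+V_n).$$
The indices with $K_n>4^n$ contribute a finite amount to this sum. For the other indices, $a_n\le5a_n'$. ∎

## 5. Proof of Theorem 2

Now $\omega=1$, the sector constant $K$ is global, and both $P=\beta G_\beta$ and its dual are sub-Markovian. Keep $p,g,\theta,\chi_n,A_n$ from §4. Then $g\le c_p^2$. We need three facts.

**(a)** *For $\eta,v\in\mathcal F_b$ with $v\ge0$, we have $\Gamma(\eta)[v]\le\|v\|_\infty\mathcal E(\eta,\eta)$.*

The function $\eta^2-2\eta P\eta+P(\eta^2)$ is nonnegative, and its integral is at most $2(\eta-P\eta,\eta)$. Integrate it against $v$ and use (3).

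**(b)** *If $\psi_1,\psi_2$ are smooth, nondecreasing and vanish at $0$, then $\mathcal E(\psi_1(g),\psi_2(g))\ge0$.*

Any two superlevel sets $A,A'$ of $g$ are nested, so $(P1_A,1_{A'})\le m(A)\wedge m(A')=(1_A,1_{A'})$. Integrate over the levels and use (3).

**(c)** *If $\psi$ is smooth, concave and nondecreasing with $\psi(0)=0$, then $\mathcal E_1(v,\psi(g))\ge0$ for $0\le v\in\mathcal F$.*

The resolvent equation gives $\beta\hat G_{\beta+1}g\le g$. By Jensen's inequality, $\beta\hat G_{\beta+1}\psi(g)\le\psi(g)$. Now use (3) for $\mathcal E_1$.

Fix $n$, and now put $\ell=\ell_n=\log(e+\operatorname{Cap}(B_{2^{n+1}}))$. Choose $\eta\in\mathcal F$ with $\chi_n\le\eta\le1$ and $\mathcal E(\eta,\eta)\le e^\ell$. Let $\lambda\ge\max(2,c_p)$ and $\delta=e^{-\lambda\ell}$. Starting from $u_0=g$, define $f_j\ge0$ and $u_{j+1}$ by
$$u_j=f_j^2+\delta^{j+1}f_j,\qquad u_{j+1}=\delta^{j+1}f_j.$$
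Let $\varphi_j,H_j$ be the corresponding quantities in (6).

Both $\varphi_j$ and $g-u_j=\sum_{i<j}f_i^2$ are smooth nondecreasing functions of $g$ that vanish at $0$. By (b), and arguing as for (18),
$$H_j\le\mathcal E_1(\varphi_j,g)=(\varphi_j,p)\le2(j+1)\lambda\ell.$$
Hence $\|u_{j+1}\|\le\delta^{j+1}H_j^{1/2}\to0$, and $u_1=\sum_{j\ge1}f_j^2$ in $\mathcal F$. Also $\|u_j\|_\infty\le c_p\delta^j$ for $j\ge1$.

Apply (7) to $\eta$, optimize in $s$, and use (a). This gives
$$\mathcal E(\eta,u_1)=\sum_{j\ge1}\mathcal E(\eta,f_j^2)\le9K\sum_{j\ge1}\big(2(j+1)\lambda\ell\,c_p\delta^je^\ell\big)^{1/2}\le\frac C\lambda.$$
The function $u_1$ is a concave function of $g$, and $u_1\le g\wedge\delta\sqrt g$. By (c),
$$\mathcal E(\chi_n,u_1)\le\mathcal E_1(\eta,u_1)\le\frac C\lambda+\int g\wedge(e^{-\lambda}\sqrt g)\,dm=:\varepsilon(\lambda).$$
The quantity $\varepsilon(\lambda)$ is independent of $n$ and tends to $0$ as $\lambda\to\infty$.

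Finally, $g=f_0^2+u_1$. Applying (8) to $f_0$ with $s=\lambda^2K\ell_n$ gives
$$(\chi_n,p-g)=\mathcal E(\chi_n,g)\le\varepsilon(\lambda)+\frac{12}\lambda+C\lambda^24^{-n}\ell_n\int_{A_n}g\,dm+32\int q_ng\,dm.$$
By hypothesis $\sum4^n/\ell_n=\infty$. As in Step 4, $\theta=0$. ∎

## 6. Proof of Theorem 4

Keep $p,g_k,g,\theta$ from §4. Choose $c$ and $\tau>1$ with $\kappa/4<c<1-1/\tau$. For large $n$ put
$$d=c\tau^n,\qquad\varepsilon=e^{-\kappa\tau^n},\qquad A_n=\{\tau^{n-1}<\rho\le\tau^n\}.$$
Let $\chi=\zeta(\rho)$, where $\zeta$ is smooth, equals $1$ on $[0,\tau^{n-1}]$, vanishes on $[\tau^n,\infty)$, and satisfies $-1/d\le\zeta'\le0$. Then
$$d\,\Gamma(\chi)-\Lambda\chi\le|\zeta'(\rho)|\big(\Gamma(\rho)+\Lambda\rho\big)\le\frac{b(\tau^n)}d1_{A_n},\qquad d\varepsilon\int\Gamma(\chi)\,dm\le\frac1d.$$
By Cauchy–Schwarz,
$$\Gamma(\chi,g_k)\le\frac{\Gamma(g_k)}{4d(g_k+\varepsilon)}+d(g_k+\varepsilon)\Gamma(\chi).$$
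By (17),
$$\int\frac{\Gamma(g_k)}{g_k+\varepsilon}\,dm=\big(\log(1+g_k/\varepsilon),\,p-g_k\big).$$
Insert these relations in (15) and let $k\to\infty$:
$$(\chi,p-g)\le\frac{(\log(1+g/\varepsilon),\,p-g)}{4d}+\frac1d+\frac{b(\tau^n)}{c\tau^n}\int_{A_n}g\,dm.$$

Now let $n\to\infty$. Since $g$ is bounded, $\log(1+g/\varepsilon)/\log(1/\varepsilon)$ tends boundedly to $1_{\{g>0\}}$. So the first term on the right has limit at most $\kappa\theta/(4c)$. Since $\sum\tau^n/b(\tau^n)=\infty$, the last term has lower limit $0$. Thus $\theta\le\kappa\theta/(4c)$, and $\theta=0$. ∎

## 7. Examples and sharpness

Exhausting by finite sets or by smooth relatively compact domains puts the following two cases in Setting A, with $\Lambda_k=0$. The proof in §4 with constant $K$ then shows that (G) implies non-explosion.

- **Diffusions.** Let $L=\Delta+B\cdot\nabla$ on a complete manifold, with $B$ smooth and $\rho$ the distance from a point. It suffices that $-(Lu,v)$ be bounded below and sectorial on $C_c^\infty$.
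- **Non-reversible Markov chains.** Let a chain have rates $c(x,y)$, with $\sum_yc(x,y)<\infty$. Let $\rho$ have finite balls and satisfy $\sup_x\sum_yc(x,y)(1\wedge|\rho(y)-\rho(x)|^2)<\infty$. The volume may be computed in *any* measure $m>0$ for which $-(Lu,v)$ is bounded below and sectorial on finitely supported functions.

### 7.1 The test (G) is exact for monotone pure birth processes

Let the process jump from $n$ to $n+1$ at rate $\lambda_n>0$, with $\lambda_n$ nondecreasing. It is conservative exactly when $\sum1/\lambda_n=\infty$.

Take $m(n)=4^n/\lambda_n$. Writing $\tilde u_n=2^nu(n)$, we have
$$\mathcal E(u,v)=\sum_n\big(\tilde u_n-\tfrac12\tilde u_{n+1}\big)\tilde v_n.$$
This form is nonnegative and sectorial with $K=3$. Put $\rho(n)=\sum_{j<n}\lambda_j^{-1/2}$.

If $\sum1/\lambda_n=\infty$, then $\rho(n)\to\infty$ and $\rho$ is adapted. On $[\rho(n),\rho(n+1))$ we have $\log(e+V)\le C(n+1)$, and the integral of $r$ over this interval is at least $n/\lambda_n$. So (G) holds. The test therefore detects every conservative process in this totally asymmetric family.

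### 7.2 Volume and drift

Let $b,h$ be smooth on $\mathbb R$. Assume that $b$ is odd and nondecreasing, and that $h$ is even, convex and nonconstant with $h(0)=0$. Suppose that
$$\int^\infty\frac{dr}{b(r)+h(r)/r}<\infty.$$
On $\mathbb R^2$ take $dm=e^{h(x)}dx\,dy$, $\mathcal E(u,v)=\int\nabla u\cdot\nabla v\,dm$, $\rho=|(x,y)|$ and
$$\Lambda=b(x)\partial_x-y\,(b'+bh')(x)\,\partial_y.$$
This vector field is divergence-free with respect to $m$, so we are in Setting B with $K=1$. We have $\Lambda\rho\le b(\rho)$, and $\log(r+V(r))\le2h(r)$ for large $r$.

The first coordinate has generator $\partial_x^2+(b+h')\partial_x$. Its drift is nondecreasing, and $\int^\infty dx/(b+h')<\infty$ because $h'(r)\ge h(r)/r$. By Feller's test it explodes. So, for such profiles, the integral condition (2) cannot be weakened.

### 7.3 The sector constant

Suppose $K(r)=O(r^\kappa)$ and $\log V(r)=O(r^\beta)$, with $\kappa\ge0$, $\beta>0$ and $\Lambda_k=0$. Theorem 3 gives conservativeness when $2\kappa+\beta\le2$. We show that explosion can occur whenever $\tau:=2\kappa+\beta-2>0$.

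Choose smooth, even, positive functions $h,k,a$ on $\mathbb R$ with $h=x^\beta$, $k=x^\kappa$ and $a=x^{\kappa+\beta+1}$ for $x\ge1$. On $\mathbb R\times(\mathbb R/2\pi\mathbb Z)$ let $dm=e^{h(x)}dx\,dy$, $\rho=|x|$ and
$$\mathcal E(u,v)=\int\big[u_xv_x+a^2u_yv_y+ka\sin y\,(u_xv_y-u_yv_x)\big]dm.$$
Exhausting by bounded cylinders gives Setting A. The function $\rho$ is adapted, and $K$ and $V$ have the stated growth.

Put $L_0=\partial_x^2+h'\partial_x$, $p=ka$ and $\tilde p=p'+h'p$. The generator is
$$L=L_0+a^2\partial_y^2+p\cos y\,\partial_x-\tilde p\sin y\,\partial_y.$$
For $x\ge1$ set $u=U+W\cos y+Z\cos2y$, where
$$U=-x^{-\tau},\qquad W=\frac{kU'}a,\qquad Z=\frac{pW'-\tilde pW}{8a^2}.$$
Direct computation gives
$$Lu=L_0U+\tfrac12\big((k^2U')'+h'k^2U'\big)+\mathcal R,$$
where
$$\mathcal R=(L_0W)\cos y+(L_0Z)\cos2y+pZ'\cos y\cos2y+2\tilde pZ\sin y\sin2y=O(1/x).$$
Here $h'k^2U'=\beta\tau$, $(k^2U')'\to0$ and $L_0U\ge U''\to0$. So for some $x_0$ we have $Lu\ge\beta\tau/4$ and $u<0$ on $\{x\ge x_0\}$, while $u\to0$ as $x\to\infty$.

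Start the diffusion at a point $z\in\{x>x_0\}$ with $u(z)>\max_{\{x=x_0\}}u$. Let $\sigma$ be the hitting time of $\{x=x_0\}$. If there were no explosion, Dynkin's formula would give $\mathbb E_z\sigma<\infty$ and $u(z)\le\mathbb E_zu(X_\sigma)$, a contradiction. So the power $K^2$ in (2) is optimal, and the sector condition cannot be dropped from Theorem 1.
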